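\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spanning degenerate structures in pseudo-random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the amount of pseudo-randomness needed to find edge-colored graphs of bounded degree is governed by their degeneracy, even when they are spanning. An $(n,d,\lambda)$-colored graph with $\lambda\le \eps(d/n)^{D+9/2}n$ contains every edge-colored $D$-degenerate graph on $n$ vertices with maximum degree $\Delta$, where $\eps$ is polynomial in $1/\Delta$. For almost spanning graphs the exponent $D+1/2$ suffices, and a construction shows that neither exponent can be lower than $D-1$. As an application, the size needed for a subset of $\F_q^d$ to contain all $D$-degenerate distance graphs of bounded degree, from fixed ones to almost spanning ones, is $q^{d/2+D+O(1)}$.
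\end{abstract}

\tableofcontents

\section{Introduction}

Let $q$ be an odd prime power, and write $\|x\|=x_1^2+\cdots+x_d^2$ for $x\in\F_q^d$. A \emph{distance graph} is a graph $H$ in which each edge is given a length in $\F_q^*$. A set $E\subset\F_q^d$ \emph{contains} $H$ if there is an injection $\varphi\colon V(H)\to E$ such that $\|\varphi(x)-\varphi(y)\|$ is the length of $xy$ for every edge $xy$. Iosevich and Rudnev \cite{IR} proved that $|E|\ge Cq^{(d+1)/2}$ is enough when $H$ is a single edge. The following theorem extends this to general graphs.

\begin{theorem}[Iosevich--Parshall, \cite{IP}]\label{thm:IP}
There is a constant $C$ such that every $E\subset\F_q^d$ with $|E|\ge Cm^2q^{\frac{d-1}{2}+\Delta}$ contains all distance graphs with $m$ vertices and maximum degree $\Delta$.
\end{theorem}

Pham, Senger, Tait, and Thu \cite{PSTT} proposed to study problems of this kind using only spectral information. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose eigenvalues, apart from the largest, have absolute value at most $\lambda$. An edge-colored graph is \emph{$(n,d,\lambda)$-colored} if each color class is an $(n,d,\lambda)$-graph. Here $d$ is the degree; it denotes a dimension only in statements about $\F_q^d$. By the expander mixing lemma, each color class satisfies
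\begin{equation}\label{eq:mix}
\big|e(X,Y)-p|X||Y|\big|\le\lambda\sqrt{|X||Y|}
\end{equation}
for all vertex sets $X$ and $Y$, where $p=d/n$ and $e(X,Y)$ counts the adjacent pairs in $X\times Y$.

The question raised in \cite{PSTT} is which configurations are forced by such a condition. That paper treats rectangles in Cartesian products, cycles, and disjoint copies of a fixed tree. We treat all graphs of bounded degree, with any coloring and of any order up to that of the host graph.

The relevant parameter is the degeneracy. A graph is \emph{$D$-degenerate} if its vertices can be ordered so that each has at most $D$ earlier neighbors. For example, forests are $1$-degenerate, cycles and square grids are $2$-degenerate, and planar graphs are $5$-degenerate. We write $\HH(m,D,\Delta)$ for the family of edge-colored $D$-degenerate graphs with at most $m$ vertices and maximum degree at most $\Delta$. The colors are taken from those of the host graph, and copies must preserve them. Throughout, $D\ge1$, $\Delta\ge2$, and graphs have no loops.

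\subsection{Almost spanning structures}

We begin with configurations inside a given set of vertices.

\begin{question}
Let $U$ be a vertex set in an $(n,d,\lambda)$-colored graph. Which lower bound on $|U|$ ensures that $U$ contains all graphs of bounded degree and given degeneracy on almost $|U|$ vertices?
\end{question}

For disjoint copies of a fixed tree, a constant multiple of $\lambda n/d$ is enough \cite{PSTT}. Chakraborti and Lund \cite{CL} went on to embed almost spanning colored trees. For uncolored graphs of fixed size, the counting lemma of Conlon, Fox, and Zhao \cite{CFZ} gives an exponent $D+O(1)$ of $n/d$. Our first theorem allows any degeneracy together with almost full size.

\begin{theorem}\label{thm:almost}
For every $D$ there is $K$ such that the following holds for all $\Delta\ge2$ and $0<\gamma<1$. Let $G$ be an $(n,d,\lambda)$-colored graph, and let $U\subset V(G)$ satisfy
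\[
|U|\ge\Big(\frac{\Delta}{\gamma}\Big)^K\lambda\Big(\frac nd\Big)^{D+\frac12}.
\]
Then $U$ contains every graph in $\HH((1-\gamma)|U|,D,\Delta)$.
\end{theorem}

The bound does not depend on the number of colors.

\subsection{Spanning structures}

The next question goes back to Krivelevich, Sudakov, and Szab\'o \cite{KSSz}.

\begin{question}
Which upper bound on $\lambda$ ensures that an $(n,d,\lambda)$-graph contains a given graph of bounded degree on $n$ vertices?
\end{question}

Allen, B\"ottcher, H\`an, Kohayakawa, and Person \cite{ABHKP} proved that
\begin{equation}\label{eq:old}
\lambda\le c(\Delta)\,p^{\max\{4,\,(3\Delta+1)/2\}}\,n
\end{equation}
suffices for all uncolored graphs of maximum degree $\Delta$. Their theorem needs only \eqref{eq:mix} and minimum degree $pn/2$. For \emph{random} host graphs, they also obtained an exponent that depends only on the degeneracy, which Ferber and Nenadov \cite{FN} improved. For pseudo-random host graphs, to our knowledge, no such result was available once $D\ge2$. Our main theorem supplies one.

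\begin{theorem}\label{thm:main}
For every $D$ there is $K$ such that the following holds for all $\Delta\ge2$. Let $G$ be an $(n,d,\lambda)$-colored graph.
\begin{enumerate}
\item[(i)] If $\lambda\le\Delta^{-K}(d/n)^{D+\frac92}\,n$, then $G$ contains every graph in $\HH(n,D,\Delta)$.
\item[(ii)] If $U\subset V(G)$ and $|U|\ge\Delta^K\lambda(n/d)^{D+\frac92}$, then $U$ contains every graph in $\HH(m,D,\Delta)$ that uses at most $k$ colors, where
\[
m=|U|-\frac{\Delta^Kk}{|U|}\Big(\frac{\lambda n}{d}\Big)^2.
\]
\end{enumerate}
\end{theorem}

The exponent in (i) is smaller than that in \eqref{eq:old} whenever $\Delta>(2D+8)/3$. Since one can always take $D\le\Delta$, this includes every $\Delta\ge9$. For planar graphs the exponent is $19/2$, whatever the maximum degree. The theorem also allows $\Delta$ to grow as a small power of $n$. For some special uncolored families much smaller exponents are known, notably for trees \cite{HMMP} and for graphs of maximum degree two \cite{Morris}.

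Part (ii) gives almost perfect tilings of $U$ by any fixed colored graph. For large $U$ it reduces the number of uncovered vertices in the tree tilings of \cite{PSTT} from order $\lambda n/d$ to order $1+(\lambda n/d)^2/|U|$.

For an example of part (i), let $A$ be a multiplicative subgroup of $\F_q$ containing $-1$, and color each pair $\{x,y\}\subset\F_q$ by the coset of $x-y$. This is a $(q,|A|,\sqrt q)$-colored graph. Suppose that $|A|\ge\Delta^Kq^{1-1/(2D+9)}$. Then the vertices of any $D$-degenerate graph of order $q$ and maximum degree $\Delta$ can be labeled bijectively by $\F_q$ so that the difference along each edge lies in a coset prescribed for that edge.

\subsection{Distance graphs and sharpness}

Theorem \ref{thm:IP} becomes weak when $H$ has a vertex of large degree, as pointed out by Bright, Fang, Heritage, Iosevich, and Sun \cite{BFHIS}. In $\mathbb R^d$, Lyall and Magyar \cite{LM} embedded distance graphs in sets of positive density under a condition on the degeneracy. This suggests the following question.

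\begin{question}
For which exponents $\alpha$ does every set of at least $q^{\alpha}$ points in $\F_q^d$ contain all $D$-degenerate distance graphs of bounded degree?
\end{question}

Our two embedding results give the following upper bounds.

\begin{corollary}\label{cor:field}
For every $D$ there is $K$ such that the following holds for all $d\ge2$, $\Delta\ge 2$, $0<\gamma<1$, and $E\subset\F_q^d$.
\begin{enumerate}
\item[(i)] If $|E|\ge(\Delta/\gamma)^Kq^{\frac d2+D}$, then $E$ contains every distance graph in $\HH((1-\gamma)|E|,D,\Delta)$.
\item[(ii)] If $|E|\ge\Delta^Kq^{\frac d2+D+4}$, then $E$ contains every distance graph in $\HH(m,D,\Delta)$ with at most $k$ distinct lengths, where $m=|E|-\Delta^Kkq^{d+1}/|E|$.
\end{enumerate}
\end{corollary}

These exponents are optimal up to an additive constant, already for one graph of fixed size with two colors.

\begin{theorem}\label{thm:lower}
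Let $D\ge3$. There is a $2$-colored $D$-degenerate graph $H_D$ on $4D-2$ vertices with the following properties.
\begin{enumerate}
\item[(i)] Give the two colors distinct lengths in $\F_q^*$. For every $d\ge2D-3$, some $E\subset\F_q^d$ with $|E|\ge q^{\frac d2+D-2}$ does not contain $H_D$.
\item[(ii)] There is a sequence of $(n,d,\lambda)$-colored graphs with two colors, $d/n\to0$, and $\lambda=O((d/n)^{D-1}n)$, none of which contains $H_D$.
\end{enumerate}
\end{theorem}

Thus, for $D\ge3$, the best exponent in Theorem \ref{thm:almost} lies between $D-1$ and $D+1/2$, and the best exponent in Theorem \ref{thm:main} lies between $D-1$ and $D+9/2$. We do not determine the additive constants. With a single color, the exponent must be at least $D$ for $D=2$ and $D=3$, by the clique-free graphs of Alon \cite{Alon} and of Han, Ihringer, and Van Maldeghem \cite{HIV}. We do not know whether $D+O(1)$ is optimal for a single color and large $D$.

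Our proofs use several earlier ideas. Random greedy embedding with candidate sets comes from the blow-up lemma \cite{KSS,ABHKP}. In dense host graphs, Allen, B\"ottcher, Hladk\'y, and Piguet \cite{ABHP} embedded degenerate graphs by tracking both the unused vertices and how often each vertex is a candidate. We carry out an analysis of this type in the sparse setting. Absorption along a sparse template is due to Montgomery \cite{Mont}. In pseudo-random graphs, interchangeable vertices were used by Nenadov \cite{Nen} and Morris \cite{Morris}, and sorting networks by Hyde, Morrison, M\"uyesser, and Pavez-Sign\'e \cite{HMMP}. The use of isotropic subspaces for lower bounds follows \cite{HIKR}.

\section{Proof of Theorem \ref{thm:almost}}

A \emph{$(p,\lambda)$-system} on a set $V$, where $0<p<1$, is a non-empty family of graphs $G_c$ on $V$, indexed by colors $c$, each of which satisfies \eqref{eq:mix}. We write $N_c(v)$ for the neighborhood of $v$ in $G_c$. The restriction of a $(p,\lambda)$-system to a subset is again a $(p,\lambda)$-system. In statements about systems, $n$ denotes $|V|$.

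Implied constants depend only on $D$. We write $a\ll b$ if $a\le(b/2)^K$ for a sufficiently large $K=K(D)$. The notation $x=(1\pm\delta)^jy$ means $(1-\delta)^jy\le x\le(1+\delta)^jy$. We write $[t]=\{1,\dots,t\}$ and omit floors and ceilings.

\subsection{Technical lemmas}

The first lemma is our only use of \eqref{eq:mix}.

\begin{lemma}\label{lem:mix}
Let $s\ge1$ and $\eps\le4^{-s}$. Every $(p,\lambda)$-system with $\lambda\le\eps p^{s+1/2}n$ has the following properties.
\begin{enumerate}
\item[(i)] We have $n\ge1/\eps$ and $p^sn\ge\sqrt n$.
\item[(ii)] For each color $c$, each $\delta>0$, and each non-empty $Y\subset V$, all but at most $2\lambda^2/(\delta^2p^2|Y|)$ vertices $v$ satisfy $|N_c(v)\cap Y|=(1\pm\delta)p|Y|$. If $|Y|\ge\alpha p^jn$, the number of exceptions is therefore at most
\[
\frac{2\eps^2}{\alpha\delta^2}\,p^{2s-1-j}n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
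Taking $X=Y=\{v\}$ in \eqref{eq:mix} gives $p\le\lambda$, so $n\ge1/\eps$. If $p\ge1/2$, it follows that $p^{2s}n\ge1$. Suppose $p<1/2$. Taking $X=Y=V$ shows that some vertex $v$ has $|N_c(v)|\ge pn-\lambda\ge pn/2$. Taking $X=\{v\}$ and $Y=N_c(v)$ then gives $\lambda^2\ge pn/8$, so $p^{2s}n\ge1/(8\eps^2)\ge1$. This proves (i).

For (ii), let $X$ be the set of vertices with too many neighbors in $Y$, or the set of those with too few. In either case $\delta p|X||Y|\le\lambda\sqrt{|X||Y|}$.
\end{proof}

We will always have $\eps\ll\delta\ll1/\Delta$. By Lemma \ref{lem:mix}(i), we may therefore assume that $n$ is large and that $\Delta/\delta\le n^{1/1000}$. We call an event \emph{very likely} if it fails with probability at most $\exp(-n^{1/20})$. Each proof uses at most $\exp(n^{1/50})$ such events, so they all hold together with positive probability.

The next lemma concerns a random process $R_0\supset R_1\supset\cdots\supset R_T$ of subsets of $V$, where $R_0$ is fixed and each step deletes at most one vertex. Let $\pi_t(v)$ be the probability that step $t$ deletes $v$, conditioned on the history before that step. The \emph{load} of $v$ is the random variable
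\[
\Lambda_t(v)=\pi_1(v)+\cdots+\pi_t(v).
\]

\begin{lemma}\label{lem:load}
Suppose that $\pi_t(v)\le n^{-1/5}$ always holds. Fix $S\subset V$, $L\le\log n$, and $M\ge\max\{|S\cap R_0|,n^{1/5}\}$. It is very likely that both of the following statements hold.
\begin{enumerate}
\item[(a)] If $\Lambda_T(v)\ge L$ for all $v\in R_T$, then $|S\cap R_T|\le e^{-L}|S\cap R_0|+\delta M$.
\item[(b)] If $\Lambda_T(v)<L$ for all $v\in R_0$, then $|S\cap R_T|\ge e^{-L}|S\cap R_0|-\delta M$.
\end{enumerate}
Moreover, for every vertex $v$ and every $L'\ge0$,
\begin{equation}\label{eq:survive}
\PP\big(v\in R_T\text{ and }\Lambda_T(v)\ge L'\big)\le e^{-L'}.
\end{equation}
\end{lemma}

\begin{proof}
For $v\in R_0$, the process
\[
W_t(v)=\one[v\in R_t]\prod_{i\le t}(1-\pi_i(v))^{-1}
\]
is a martingale of mean $1$, and $W_t(v)\ge e^{\Lambda_t(v)}$ when $v\in R_t$. Markov's inequality gives \eqref{eq:survive}.

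Statements (a) and (b) are trivial if $L\le0$, so let $L>0$. Let $Y_t(v)$ be the martingale $e^{-L}W_t(v)$, stopped at the first time when $\Lambda_t(v)\ge L$. Up to and including that time the load is at most $L+n^{-1/5}$. Since $-\log(1-x)\le x+x^2$ for $0\le x\le1/2$, we have $0\le Y_t(v)\le1+\delta/2$.

Put $Y_t=\sum_{v\in S\cap R_0}Y_t(v)$. Given the history before step $t$, this is a constant minus a random variable with values in $[0,2]$. That variable vanishes unless step $t$ deletes a vertex of $S$ whose martingale has not been stopped. Hence the increments of $Y_t$ are at most $2$ in absolute value, and their conditional variances sum to at most $4(L+1)M$.

Freedman's inequality \cite{Freedman} states that a martingale with increments bounded by $b$ and total conditional variance at most $\sigma^2$ deviates from its initial value by at least $a$ with probability at most $2\exp(-a^2/(2\sigma^2+2ab))$. Thus it is very likely that
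\[
Y_T=e^{-L}|S\cap R_0|\pm\delta M/2.
\]
Under the hypothesis of (a), every $v\in S\cap R_T$ has $Y_T(v)\ge1$, so $|S\cap R_T|\le Y_T$. Under the hypothesis of (b), no martingale is stopped, so $Y_T\le(1+\delta/2)|S\cap R_T|\le|S\cap R_T|+\delta M/2$.
\end{proof}

To estimate the load of $v$, we need to know how often $v$ is a candidate for the next image. Being a candidate depends on several earlier steps, which may be far apart in time. The following lemma deals with this.

\begin{lemma}\label{lem:cand}
For each $h$ in a finite index set, let $I_h(t)\in\{0,1\}$ be determined by the first $t$ steps of a finite random process. Suppose that $I_h(0)=1$, that $I_h(t)$ is non-increasing, and that it changes only at steps in a fixed set $\Gamma_h$. Suppose that each $\Gamma_h$ meets at most $\Delta^4$ of the others. Write $I_h$ for the final value, and fix weights $0\le w_h\le n^{-1/5}$.

For $t\in\Gamma_h$, call the conditional probability of $I_h(t)=1$, given a history with $I_h(t-1)=1$, a \emph{survival probability}. If it is always at most a fixed number $b_{h,t}$, then it is very likely that
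\[
\sum_hw_hI_h\le(1+\delta)\sum_hw_h\prod_{t\in\Gamma_h}b_{h,t}+\delta.
\]
If it is always at least a fixed number $a_{h,t}\in[0,1]$, then it is very likely that
\[
\sum_hw_hI_h\ge(1-\delta)\sum_hw_h\prod_{t\in\Gamma_h}a_{h,t}-\delta.
\]
\end{lemma}

\begin{proof}
Split the indices into $\Delta^4+1$ classes such that the sets $\Gamma_h$ within each class are disjoint. Fix a class $Q$, and put $\kappa=\delta n^{1/5}$ and $X=\sum_{h\in Q}w_hI_h$. Each step changes at most one factor of
\[
\prod_{h\in Q}\Big(1+(e^{\kappa w_h}-1)\,I_h(t)\prod_{i\in\Gamma_h,\ i>t}b_{h,i}\Big),
\]
and does not increase that factor in conditional expectation. So this product is a supermartingale, and its final value is $e^{\kappa X}$. Since $e^y-1\le(1+\delta)y$ for $0\le y\le\delta$, we obtain
\[
\mathbb E\,e^{\kappa X}\le e^{(1+\delta)\kappa\mu},\qquad\text{where }\mu=\sum_{h\in Q}w_h\prod_{t\in\Gamma_h}b_{h,t}.
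\]
By Markov's inequality, $X$ exceeds $(1+\delta)\mu+\delta/(\Delta^4+1)$ with probability at most $\exp(-\kappa\delta/(\Delta^4+1))$. Summing over the classes proves the first statement.

For the second, replace $\kappa$ by $-\kappa$ and $b_{h,i}$ by $a_{h,i}$. The product is again a non-negative supermartingale, and we finish in the same way using $e^{-y}-1\le-(1-\delta)y$.
\end{proof}

We apply these lemmas to processes that halt as soon as one of a list of estimates fails. Every step actually taken may thus rely on the estimates. We then show that, on the very likely events above, the estimates hold again after that step. It follows that the process never halts on these events. After a halt no more vertices are deleted, and the indicators in Lemma \ref{lem:cand} are completed artificially: they drop to zero at their next step for upper bounds, and stay constant for lower bounds. This does not affect any quantity determined before the halt.

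\subsection{The embedding process}

Theorem \ref{thm:almost} follows by applying the next proposition to the system induced on $U$.

\begin{proposition}\label{prop:almost}
Let $\eps\ll\gamma/\Delta$. Every $(p,\lambda)$-system with $\lambda\le\eps p^{D+1/2}n$ contains every $H\in\HH((1-\gamma)n,D,\Delta)$.
\end{proposition}

\begin{proof}
Choose $\eps\ll\delta\ll\gamma/\Delta$. Number the vertices of $H$ as $1,2,\dots$ so that each vertex $h$ has $j(h)\le D$ earlier neighbors. Step $h$ chooses the image $\varphi(h)$, and $R_t$ is the set of vertices still unused after step $t$.

For an unembedded vertex $y$, let $N_y$ be the intersection of the sets $N_{c(xy)}(\varphi(x))$ over its embedded neighbors $x$, where $c(xy)$ is the color of $xy$. We also keep a \emph{candidate set} $C_y\subset N_y$. Initially $C_y=N_y=V$. When $y$ has $j$ embedded neighbors, the construction will guarantee
\begin{equation}\label{eq:sizes}
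|C_y|\ge(1-\delta)^{2j}p^jn\qquad\text{and}\qquad|N_y|\le(1+\delta)^jp^jn.
\end{equation}

In this proof, a \emph{test set} is an intersection of at most $D$ neighborhoods, in colors used by $H$, that has at least $p^Dn/2$ elements. There are $n^{O(1)}$ test sets, and they include every set $N_y$. Put $r_t=1-(1+\gamma/2)t/n$, so that $r_t\ge\gamma/2$ throughout. The process halts after step $t$ unless
\begin{equation}\label{eq:free}
|S\cap R_t|\ge(r_t-3\delta)|S|\qquad\text{for every test set }S.
\end{equation}

We now describe step $h$. Let $A=C_h\cap R_{h-1}$. By \eqref{eq:sizes} and \eqref{eq:free},
\[
|A|\ge|N_h\cap R_{h-1}|-|N_h\setminus C_h|\ge(r_{h-1}-O(\delta))p^{j(h)}n\ge\gamma p^Dn/4.
\]
Each later neighbor $y$ of $h$ has at most $D-1$ embedded neighbors at this moment. We do the following.
\begin{enumerate}
\item For each such $y$, remove from $C_y$ the vertices with more than $(1+\delta)p|A|$ neighbors in $A$ in color $c(hy)$. By Lemma \ref{lem:mix} with $s=D$, this removes at most $8\eps^2\gamma^{-1}\delta^{-2}p^{D-1}n\le\delta|C_y|$ vertices.
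\item Let $A'$ be the set of $u\in A$ such that $|N_{c(hy)}(u)\cap Y|=(1\pm\delta)p|Y|$ for each such $y$ and both $Y\in\{C_y,N_y\}$. These sets $Y$ have size at least $p^{D-1}n/2$, so $|A\setminus A'|\le8\Delta\eps^2\delta^{-2}p^Dn\le\delta|A|$.
\item Choose $\varphi(h)\in A'$ uniformly at random. For each such $y$, intersect $C_y$ and $N_y$ with $N_{c(hy)}(\varphi(h))$.
\end{enumerate}
These operations preserve \eqref{eq:sizes}. It remains to verify \eqref{eq:free}.

Fix $v\in V$. By the first operation, if $v\in C_y$ before step $h$, then $v$ stays in $C_y$ with probability at most $(1+\delta)p|A|/|A'|\le(1+3\delta)p$. Also, with $C_h$ taken just before step $h$,
\[
\pi_h(v)\le w_h\one[v\in C_h],\qquad\text{where }w_h=\frac{1+\gamma/8}{r_{h-1}p^{j(h)}n}\le n^{-1/5}.
\]
Apply Lemma \ref{lem:cand} to the indicators of $v\in C_h$ for $h\le t$, with $\Gamma_h$ the set of earlier neighbors of $h$. It is very likely that
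\[
\Lambda_t(v)\le\sum_{h\le t}\frac{1+\gamma/2}{r_{h-1}n}+\delta=\sum_{h\le t}\frac{r_{h-1}-r_h}{r_{h-1}}+\delta\le\log\frac1{r_t}+\delta.
\]
When this holds for all $v$, Lemma \ref{lem:load}(b) with $L=\log(1/r_t)+2\delta$ and $M=|S|$ gives
\[
|S\cap R_t|\ge(e^{-2\delta}r_t-\delta)|S|\ge(r_t-3\delta)|S|.
\]
Hence, with positive probability, the process never halts and $\varphi$ is an embedding of $H$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let us first describe the idea. The usual way to finish a spanning embedding is to postpone an independent set of vertices and place it by a perfect matching. In a $D$-degenerate graph almost all vertices may have degree $2D$. Their candidate sets then have density $p^{2D}$, which is too small to control under our hypothesis.

We therefore postpone no vertices. We replace $H$ by a slightly larger graph $F$ of degeneracy at most $D+3$, which has a set of flexible vertices: any subset of these of the right size can be deleted, and a copy of $H$ remains. We then map $F$ \emph{onto} $V$ so that each collision involves one flexible vertex. Deleting those vertices leaves a spanning copy of $H$.

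\subsection{An absorbing graph}

A \emph{$z$-superconcentrator} is an acyclic digraph with disjoint sets of $z$ inputs and $z$ outputs in which, for every $m\le z$, any $m$ inputs can be joined to any $m$ outputs, in some order, by $m$ vertex-disjoint directed paths. Valiant \cite{Val} and Pippenger \cite{Pip} proved that $z$-superconcentrators with $O(z)$ edges exist for all $z$.

We may assume that there are $O(z)$ vertices and that all in-degrees and out-degrees are at most $2$. Indeed, replace each vertex by a directed path, attach its incoming edges to distinct early vertices of the path, and attach its outgoing edges to distinct later ones. An input is represented by the first vertex of its path, and an output by the last.

\begin{lemma}\label{lem:absorb}
Let $0<\tau\le\zeta\ll1/\Delta$ and $H\in\HH(n,D,\Delta)$. There is a colored graph $F$ on $[n+\tau n]$ with the following properties.
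\begin{enumerate}
\item[(i)] The maximum degree of $F$ is at most $3\Delta$, and each vertex has at most $D+3$ earlier neighbors.
\item[(ii)] For every $Z'\subset[\zeta n]$ with $|Z'|=\tau n$, the graph $F-Z'$ contains $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
By adding isolated vertices, we may assume that $H$ has exactly $n$ vertices. Take a $\zeta n$-superconcentrator as above, with vertex set $T$, and fix a set $M$ of $\tau n$ inputs. Since $|T|=O(\zeta n)\le n/(\Delta^2+1)$, we can greedily choose vertices $b_u$ of $H$, for $u\in T\setminus M$, at pairwise distance at least $3$.

To form $F$, delete all the vertices $b_u$ and add the set $T$. For each $u\in T\setminus M$ and each neighbor $x$ of $b_u$ in $H$, join $x$ to $u$ and to the in-neighbors of $u$, using the color of $xb_u$. Thus $u$ and each of its in-neighbors can play the role of $b_u$. The graph $F$ has $n+\tau n$ vertices.

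List the outputs first, then the rest of $T$, and then the remaining vertices of $H$ in a degeneracy order. The set $T$ is independent in $F$, and each of its vertices can play at most three roles. Each remaining vertex of $H$ was adjacent to at most one $b_u$, so it has at most three neighbors in $T$. This proves (i).

Now let $Z'$ be a set of $\tau n$ outputs, and join $M$ to $Z'$ by disjoint paths. For $u\in T\setminus M$, let $f(u)$ be the predecessor of $u$ if $u$ lies on one of these paths, and let $f(u)=u$ otherwise. Then $f$ is a bijection from $T\setminus M$ to $T\setminus Z'$. Sending $b_u$ to $f(u)$ and fixing all other vertices embeds $H$ in $F-Z'$.
\end{proof}

The main work is the following proposition.

\begin{proposition}\label{prop:onto}
Let $s=D+4$ and $\eps\ll\delta\ll\tau\ll\zeta\ll1/\Delta$. Consider a $(p,\lambda)$-system with $\lambda\le\eps p^{s+1/2}n$ in which $|N_c(v)|=(1\pm\delta)pn$ for all $v$ and $c$. Let $F$ be a colored graph on $[n+\tau n]$ with maximum degree at most $\Delta$, in which each vertex $h$ has $j(h)\le s-1$ earlier neighbors. Then the system contains $F-Z'$ for some $Z'\subset[\zeta n]$ with $|Z'|=\tau n$.
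\end{proposition}

We keep its hypotheses in the next two subsections.

\subsection{Valid maps}

In Proposition \ref{prop:almost} we needed only upper bounds on loads. To cover $V$ we also need a lower bound for every vertex. We arrange this by defining candidate sets in a way that does not depend on the order of embedding.

A partial map $\psi$ from $V(F)$ to $V$, not necessarily injective, is \emph{valid} if it satisfies two conditions. First, it sends each edge within its domain to an edge of the same color. Second, for every $y\in V(F)$ and every set $J$ of at most $s$ neighbors of $y$ in the domain of $\psi$,
\begin{equation}\label{eq:valid}
\Big|\bigcap_{x\in J}N_{c(xy)}(\psi(x))\Big|=(1\pm\delta)^{|J|}p^{|J|}n.
\end{equation}
Restrictions of valid maps are valid. By the degree assumption, so is every map defined on a single vertex. For $x$ outside the domain of $\psi$, put
\[
C(\psi,x)=\{v\in V:\ \psi\cup\{x\mapsto v\}\text{ is valid}\},
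\]
and let $N(\psi,x)$ be the intersection of the sets $N_{c(xy)}(\psi(y))$ over the neighbors $y$ of $x$ in the domain.

\begin{lemma}\label{lem:valid}
Let $\psi$ be valid, and let $x$ be a vertex outside its domain with $j\le s$ neighbors in the domain. Then $C(\psi,x)\subset N(\psi,x)$ and $|N(\psi,x)\setminus C(\psi,x)|\le\delta^2p^sn$. In particular,
\[
|C(\psi,x)|=(1\pm O(\delta))p^jn.
\]
\end{lemma}

\begin{proof}
The extension by $x\mapsto v$ preserves edges and colors exactly when $v\in N(\psi,x)$. Each new instance of \eqref{eq:valid} concerns a neighbor $y$ of $x$ and a set $J=J'\cup\{x\}$ with $|J'|\le s-1$. There are at most $\Delta^s$ such instances. The intersection $Y$ belonging to $J'$ has size at least $p^{s-1}n/2$, and the new instance holds if $|N_{c(xy)}(v)\cap Y|=(1\pm\delta)p|Y|$. By Lemma \ref{lem:mix}, at most $4\Delta^s\eps^2\delta^{-2}p^sn\le\delta^2p^sn$ vertices $v$ are excluded in total. The last assertion follows because \eqref{eq:valid} gives $|N(\psi,x)|=(1\pm\delta)^jp^jn$.
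\end{proof}

From now on, the \emph{test sets} are the sets $C(\psi,x)$ in this lemma. Each has at least $\sqrt n/2$ elements. Each is determined by $x$ and the restriction of $\psi$ to the at most $\Delta^2$ vertices within distance $2$ of $x$. So there are at most $2n(n+1)^{\Delta^2}$ test sets.

We will build valid maps $\varphi_t\colon[t]\to V$ by choosing $\varphi(h)$ from $C_h=C(\varphi_{h-1},h)$ at step $h$. For a fixed $v\in V$, we apply Lemma \ref{lem:cand} to the indicators
\[
I_h(t)=\one[v\in C(\varphi_t,h)],\qquad 0\le t<h.
\]
They start at $1$, are non-increasing, and have final value $\one[v\in C_h]$. No condition for validity involves two vertices at distance greater than $2$. We may therefore take $\Gamma_h$ to be the set of earlier vertices within distance $2$ of $h$.

Suppose that $x\in\Gamma_h$ and $I_h(x-1)=1$. Then $I_h(x)=1$ exactly when $\varphi(x)$ belongs to
\[
C'=C(\varphi_{x-1}\cup\{h\mapsto v\},x)\subset C_x.
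\]
The vertex $x$ has at most $j(x)+1\le s$ neighbors in the domain of this map. Hence $C'$ is a test set, and Lemma \ref{lem:valid} gives
\begin{equation}\label{eq:two}
\begin{aligned}
|C'|&=(1\pm O(\delta))p|C_x|&&\text{if }xh\in E(F),\\
|C_x\setminus C'|&\le\delta^2p^sn&&\text{if }xh\notin E(F).
\end{aligned}
\end{equation}

\subsection{Proof of Proposition \ref{prop:onto}}

Choose $\rho$ with $\delta\ll\rho\ll\tau$, and put $n_1=(1-\rho)n$. Let $R_t=V\setminus\varphi([t])$. The process has two phases.

\paragraph{Phase 1: using almost all vertices evenly.}
For $h\le n_1$, choose $\varphi(h)$ uniformly from $C_h\cap R_{h-1}$. Put
\[
r_t=1-\frac tn\qquad\text{and}\qquad\eta_t=\sqrt\delta\,r_t^{-24s}.
\]
The sequence $\eta_t$ is increasing, and $\sqrt\delta\le\eta_t\le\rho$ for $t\le n_1$. The process halts after step $t\le n_1$ unless
\begin{equation}\label{eq:even}
|S\cap R_t|=(1\pm\eta_t)r_t|S|\qquad\text{for every test set }S.
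\end{equation}

Suppose that step $t$ is taken, and let $h\le t$. The survival probability of $I_h$ at a step $x\in\Gamma_h$ is $|C'\cap R_{x-1}|/|C_x\cap R_{x-1}|$. By \eqref{eq:two} and \eqref{eq:even}, this equals $(1\pm3\eta_{h-1})p$ if $x$ is adjacent to $h$. Otherwise it is at least $1-4\delta^2/\rho\ge1-\delta/\Delta^2$. The products of these bounds over $\Gamma_h$ are $(1\pm3s\eta_{h-1})p^{j(h)}$. Moreover,
\[
\pi_h(v)=\one[v\in C_h\cap R_{h-1}]\,\frac{1\pm2\eta_{h-1}}{r_{h-1}p^{j(h)}n}.
\]
By Lemma \ref{lem:cand}, it is very likely that
\[
\Lambda_t(v)=\sum_{h\le t}\frac{1\pm6s\eta_{h-1}}{r_{h-1}n}\pm\delta
\]
if $v\in R_t$, and that the upper bound holds even if $v\notin R_t$. Now
\[
\sum_{h\le t}\frac1{r_{h-1}n}=\log\frac1{r_t}\pm\delta,
\qquad
\sum_{h\le t}\frac{\eta_{h-1}}{r_{h-1}n}\le\sqrt\delta\int_{r_t}^1r^{-24s-1}\,dr\le\frac{\eta_t}{24s}.
\]
Thus all loads are less than $\log(1/r_t)+\eta_t/3$, and all vertices of $R_t$ have load at least $\log(1/r_t)-\eta_t/3$. The two parts of Lemma \ref{lem:load}, with $M=|S|$, give
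\[
|S\cap R_t|=e^{\pm\eta_t/3}r_t|S|\pm\delta|S|.
\]
Since $\eta_tr_t\ge\sqrt\delta$, this implies \eqref{eq:even}.

The map $\varphi$ is injective on $[n_1]$. Let $Z=\varphi([\zeta n])$. Applying \eqref{eq:even} at times $\zeta n$ and $n_1$, we see that every test set $S$ satisfies
\begin{equation}\label{eq:end}
|S\cap Z|=(\zeta\pm\rho)|S|\qquad\text{and}\qquad|S\cap R_{n_1}|\le2\rho|S|.
\end{equation}

\paragraph{Phase 2: covering the remaining vertices.}
Each of the last $(\rho+\tau)n$ vertices of $F$ is sent either to an unused vertex or to a vertex of $Z$. For $t\ge n_1$, let $Z_t$ be the set of vertices of $Z$ that have not been used a second time by step $t$.

Put $\theta_i=2^{1-i}\rho$, and let $\ell$ be the first index with $\theta_\ell\le n^{-1/4}$. Then $\theta_\ell\ge n^{-1/4}/2$. Divide the phase into consecutive stages $0,\dots,\ell$. Stage $i<\ell$ has $\rho^{-1/2}\theta_in$ steps. These add up to at most $4\sqrt\rho\,n$ steps, so at least $\tau n/2$ steps remain for stage $\ell$. The process halts if either of the following fails for some test set $S$:
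\begin{align}
|S\cap Z_t|&\ge\zeta|S|/2&&\text{at every time }t\ge n_1,\label{eq:Z}\\
|S\cap R_t|&\le\theta_i|S|&&\text{when stage $i$ begins.}\label{eq:thin}
\end{align}
Both hold initially by \eqref{eq:end}. Since $R_t$ only shrinks, \eqref{eq:thin} persists throughout stage $i$.

At a step $h$ of stage $i$, give each vertex of $C_h\cap R_{h-1}$ probability
\[
\frac1{\Delta^2\theta_i|C_h|}
\]
of being chosen as $\varphi(h)$. Each of these probabilities is at most $n^{-1/4}$, and by \eqref{eq:thin} their sum is at most $\Delta^{-2}$. Spread the remaining probability uniformly over $C_h\cap Z_{h-1}$.

We first bound the survival probability of $I_h$ at a step $x\in\Gamma_h$ of this phase, using \eqref{eq:two} and \eqref{eq:end}--\eqref{eq:thin}. If $x$ is adjacent to $h$, then
\[
\frac p6\le(1-\Delta^{-2})\frac{\zeta|C'|/2}{2\zeta|C_x|}
\le\PP(\varphi(x)\in C'\mid\varphi_{x-1})
\le\frac{|C'|}{\Delta^2|C_x|}+\frac{2\zeta|C'|}{\zeta|C_x|/2}\le5p.
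\]
If $x$ is not adjacent to $h$, the survival probability is at least $(1-\Delta^{-2})(1-4\delta^2/\zeta)$. Take the product over $\Gamma_h$, using the sharper bounds found above for the steps in Phase 1. The at most $\Delta^2$ non-adjacent vertices together contribute at least $1/4$ to the lower bound. Hence the products in Lemma \ref{lem:cand} can be taken to satisfy
\begin{equation}\label{eq:crude}
\prod_{x\in\Gamma_h}a_{h,x}\ge6^{-s}p^{j(h)}\qquad\text{and}\qquad\prod_{x\in\Gamma_h}b_{h,x}\le5^sp^{j(h)}.
\end{equation}

We now verify \eqref{eq:Z}. Step $h$ deletes a given vertex $v$ from $Z_{h-1}$ with conditional probability at most $4\cdot\one[v\in C_h]/(\zeta p^{j(h)}n)$. By Lemma \ref{lem:cand} and \eqref{eq:crude}, the load of $v$ in the process $(Z_t)$ is very likely at most $O(\tau/\zeta)+\delta<1/4$. Lemma \ref{lem:load}(b), applied conditionally on Phase 1 with $M=|S|$, gives
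\[
|S\cap Z_t|\ge\big(e^{-1/4}(\zeta-\rho)-\delta\big)|S|\ge\zeta|S|/2.
\]

Next consider the process $(R_t)$ during stage $i$, and let $m_i$ be the number of steps in that stage. A vertex $v$ that is still unused at the end of the stage has received, during the stage, a load of at least
\[
\sum_{h\text{ in stage }i}\frac{\one[v\in C_h]}{2\Delta^2\theta_ip^{j(h)}n}.
\]
By Lemma \ref{lem:cand} and \eqref{eq:crude}, this sum is very likely at least
\begin{equation}\label{eq:stage}
\frac{6^{-s}m_i}{4\Delta^2\theta_in}-\delta.
\end{equation}
For $i<\ell$ we have $m_i=\rho^{-1/2}\theta_in$, so \eqref{eq:stage} is at least $2$. Apply Lemma \ref{lem:load}(a), conditionally on the history before the stage, with $L=2$ and $M=\theta_i|S|$. This is allowed because $M\ge n^{1/4}/4$ and \eqref{eq:thin} holds. At the end of the stage we obtain
\[
|S\cap R_t|\le(e^{-2}+\delta)\theta_i|S|\le\theta_{i+1}|S|,
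\]
which is \eqref{eq:thin} for the next stage.

For $i=\ell$ we have $m_\ell\ge\tau n/2$ and $\theta_\ell\le n^{-1/4}$, so \eqref{eq:stage} is at least $n^{1/5}$. By \eqref{eq:survive}, a given vertex remains unused with such a load with probability at most $\exp(-n^{1/5})$.

\paragraph{Conclusion.}
With positive probability the process never halts and $\varphi$ is onto. In that case exactly $\rho n$ steps of Phase 2 chose unused vertices, and the other $\tau n$ steps chose distinct vertices of $Z$. Let $Z'\subset[\zeta n]$ consist of the original preimages of these vertices of $Z$. Then $|Z'|=\tau n$, and $\varphi$ is injective on $V(F)\setminus Z'$. Since $\varphi$ preserves edges and colors, it embeds $F-Z'$. \qed

\subsection{Completing the proof of Theorem \ref{thm:main}}

\begin{proposition}\label{prop:span}
Let $\eps\ll\delta\ll1/\Delta$, and consider a $(p,\lambda)$-system with $\lambda\le\eps p^{D+9/2}n$.
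\begin{enumerate}
\item[(i)] If $|N_c(v)|=(1\pm\delta)pn$ for all $v$ and $c$, then the system contains every graph in $\HH(n,D,\Delta)$.
\item[(ii)] If the system has $k\le1/p$ colors, then it contains every graph in $\HH(m,D,\Delta)$, where $m=n-32k\lambda^2/(\delta^2p^2n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), choose $\delta\ll\tau\ll\zeta\ll1/\Delta$. Given $H$, let $F$ be the graph from Lemma \ref{lem:absorb}. By Proposition \ref{prop:onto}, with $3\Delta$ in place of $\Delta$, the system contains $F-Z'$ for some $Z'\subset[\zeta n]$ of size $\tau n$. This graph contains $H$.

For (ii), delete each vertex whose degree in some color is not $(1\pm\delta/4)pn$. By Lemma \ref{lem:mix}, the number of deleted vertices is at most
\[
\frac{32k\lambda^2}{\delta^2p^2n}\le\frac{\delta pn}{4}.
\]
If $n'$ vertices remain, then all degrees in the restricted system are $(1\pm\delta)pn'$. Now apply (i) with $2\eps$ in place of $\eps$.
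\end{proof}

We may take $\delta$ and $\eps$ to be negative powers of $\Delta$ whose exponents depend only on $D$. In an $(n,d,\lambda)$-colored graph every degree in every color is exactly $pn$, where $p=d/n$. So Theorem \ref{thm:main}(i) follows from Proposition \ref{prop:span}(i). The color classes are edge-disjoint, so there are at most $1/p$ of them. Theorem \ref{thm:main}(ii) therefore follows by applying Proposition \ref{prop:span}(ii) to the system induced on $U$ by the colors that $H$ uses. \qed

\section{Proofs of Corollary \ref{cor:field} and Theorem \ref{thm:lower}}

\subsection{Proof of Corollary \ref{cor:field}}

For $t\in\F_q^*$, let $G_t$ be the graph on $\F_q^d$ in which $x$ and $y$ are adjacent when $\|x-y\|=t$. It is regular, and its degree differs from $q^{d-1}$ by at most $q^{(d-1)/2}$. By the bounds for Kloosterman and Sali\'e sums, its other eigenvalues have absolute value at most $2q^{(d-1)/2}$; see \cite{IR,PSTT}. Subtracting $1/q$ from every entry of its adjacency matrix therefore leaves a matrix of operator norm at most $2q^{(d-1)/2}$.

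Hence the graphs $G_t$ induce a $(p,\lambda)$-system on $E$ with $p=1/q$, $\lambda=2q^{(d-1)/2}$, and fewer than $1/p$ colors. We have
\[
\lambda p^{-D-\frac12}=2q^{\frac d2+D},\qquad\lambda p^{-D-\frac92}=2q^{\frac d2+D+4},\qquad\lambda^2p^{-2}=4q^{d+1}.
\]
The two statements now follow from Propositions \ref{prop:almost} and \ref{prop:span}(ii). \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Call the two colors $\alpha$ and $\beta$. Start with a complete bipartite graph of color $\alpha$ between $x_1,\dots,x_D$ and $y_1,\dots,y_D$. For $2\le i\le D$, add a vertex $u_i$ joined to $x_1,\dots,x_{i-1}$ in color $\alpha$ and to $x_i$ in color $\beta$. Likewise, add a vertex $w_i$ joined to $y_1,\dots,y_{i-1}$ in color $\alpha$ and to $y_i$ in color $\beta$. The resulting graph $H_D$ has $4D-2$ vertices. Listing the $x_i$, then the $y_i$, and then the other vertices shows that it is $D$-degenerate.

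Regard $\alpha$ and $\beta$ as distinct lengths. We claim that if $H_D$ has a length-preserving map, injective or not, into a non-degenerate quadratic space of dimension $N$ over $\F_q$, then $N\ge2D-2$. Identify the vertices with their images. The function
\[
x\mapsto\|x-u_i\|-\|x-y_1\|
\]
is affine. It vanishes at $x_1,\dots,x_{i-1}$ and equals $\beta-\alpha\ne0$ at $x_i$. Thus $x_1,\dots,x_D$ are affinely independent, and by symmetry so are $y_1,\dots,y_D$. Moreover,
\[
2(x_i-x_1)\cdot(y_j-y_1)=\|x_i-y_1\|+\|x_1-y_j\|-\|x_i-y_j\|-\|x_1-y_1\|=0.
\]
So the space has two mutually orthogonal subspaces of dimension $D-1$. The orthogonal complement of the first has dimension $N-D+1$ and contains the second, which proves the claim.

For (i), choose $N\in\{2D-4,2D-3\}$ with $N\equiv d\pmod2$. Then $2\le N\le d$, so $\F_q^d$ has a totally isotropic subspace $W$ of dimension $(d-N)/2$. Let $E=W^\perp$. We have
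\[
|E|=q^{(d+N)/2}\ge q^{\frac d2+D-2}.
\]
The quotient map $E\to E/W$ preserves lengths, and $E/W$ is a non-degenerate quadratic space of dimension $N$. By the claim, $E$ does not contain $H_D$.

For (ii), let $q>3$ be prime, and take the graphs $G_1$ and $G_4$ on $\F_q^{2D-3}$ as the two color classes. They are isomorphic under $x\mapsto2x$. They therefore form an $(n,d,\lambda)$-colored graph with
\[
n=q^{2D-3},\qquad\frac dn=\frac{1+o(1)}q,\qquad\lambda=2q^{D-2}=(2+o(1))\Big(\frac dn\Big)^{D-1}n.
\]
By the claim, this graph does not contain $H_D$. \qed

\end{document}
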